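# Chiral Condensate and the Curvature Flip of the Pion Twist-3 Distribution Amplitude in the Light-Front Quark Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the pion twist-3 distribution amplitude of the light-front quark model changes the sign of its curvature as the transverse momentum cutoff is lowered. We give an exact criterion and solve it in closed form for the Gaussian wave function. For all non-increasing wave functions that are log-concave in the invariant mass, we prove that the constituent quark mass and the chiral condensate alone confine the critical cutoff to an interval, every point of which is attained. For a mass of 0.22 GeV and a condensate of −(285 MeV)³, this interval starts at 0.72 GeV and ends below 2.2 GeV. We also settle a disagreement over the chiral limit and show that the cutoff violates a QCD sum rule which the uncut model obeys.

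## 1 Introduction

Distribution amplitudes (DAs) carry the nonperturbative information that enters hard exclusive processes [1]. The pseudoscalar twist-3 DA of the pion is of special interest because its normalization is set by the chiral condensate. It is flat in the conformal limit [2], while QCD sum rules [3] and Dyson–Schwinger calculations [4, 5] give it a dip at $x=1/2$. The light-front quark model (LFQM) gives a hump [6], and this difference was stressed in Ref. [5].

Choi and Ji [7] then found numerically, for a Gaussian and a power-law wave function, that the hump becomes a dip when the transverse momentum is cut off at about 1 GeV or less. (They call the hump convex and the dip concave.) They also stated that the uncut DA is flat in the chiral limit for any wave function. Their later analysis [8] reported a dip in that limit for the power law. More recent LFQM studies [9, 10] treat higher twists and heavier mesons with specific wave functions. To our knowledge, no earlier work locates the flip or explains its scale.

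In this work we locate the flip exactly and derive its scale from chiral symmetry breaking. Our main result is the exact range of the critical cutoff over an infinite-dimensional class of wave functions with a given condensate. We then treat the chiral limit and the QCD equations of motion.

## 2 Model Description

With $\xi=2x-1$, the twist-2 and twist-3 DAs are defined in the light-cone gauge by

$$
\begin{aligned}
\langle0|\bar q(z)\gamma^\mu\gamma_5q(-z)|\pi(P)\rangle&=if_\pi P^\mu\int_0^1dx\,e^{i\xi P\cdot z}\phi^{A}(x),\\
\langle0|\bar q(z)i\gamma_5q(-z)|\pi(P)\rangle&=f_\pi\mu_\pi\int_0^1dx\,e^{i\xi P\cdot z}\phi^{P}(x),
\end{aligned}\tag{1}
$$

where $\mu_\pi=-2\langle\bar qq\rangle/f_\pi^2$. For constituent mass $m$ and cutoff $\mu$, the LFQM gives [6–8]

$$
\{\phi^A,\ \phi^P\}=\frac{\sqrt{2N_c}}{8\pi^3f_\pi}\int^{|\mathbf k_\perp|<\mu}\!d^2\mathbf k_\perp\,
\frac{\phi_R(x,\mathbf k_\perp)}{\sqrt{\mathbf k_\perp^2+m^2}}\left\{m,\ \frac{M_0^2}{2\mu_\pi}\right\},\tag{2}
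$$

with $M_0^2=(\mathbf k_\perp^2+m^2)/[x(1-x)]$. Both DAs are normalized to unity at $\mu=\infty$.

As in Refs. [6, 8], the radial wave function includes the Jacobian:

$$
\phi_R\propto\sqrt{\partial k_z/\partial x}\;F(k),\qquad k^2=\mathbf k_\perp^2+k_z^2,\qquad k_z=\tfrac12\xi M_0,\qquad \frac{\partial k_z}{\partial x}=\frac{M_0}{1-\xi^2}.
$$

We take $F\ge0$ bounded and right-continuous, with $F(0)=1$ and $\int k^{5/2}F\,dk<\infty$. The usual choices are $F_{\rm HO}=e^{-k^2/2\beta^2}$ and $F_{\rm PL}=(1+k^2/\beta^2)^{-n}$ with $n>7/4$. Ref. [7] uses $n=2$.

From here on we use the dimensionless variables

$$
z=\frac{M_0}{2m}=\sqrt{1+\frac{k^2}{m^2}},\qquad t=\frac1{\sqrt{1-\xi^2}},\qquad \Lambda=\sqrt{1+\frac{\mu^2}{m^2}},\qquad r=\frac{\mu_\pi}{2m},
$$

and write $R(z)=F(k)$. At fixed $x$,

$$
\sqrt{\mathbf k_\perp^2+m^2}=\frac{mz}{t},\qquad d^2\mathbf k_\perp=\frac{2\pi m^2z\,dz}{t^2},\qquad \frac{\partial k_z}{\partial x}=2mzt^2 .
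$$

All powers of $t$ cancel in Eq. (2), which becomes

$$
\phi^A=C\int_t^{\Lambda t}z^{1/2}R(z)\,dz,\qquad \phi^P=\frac Cr\int_t^{\Lambda t}z^{5/2}R(z)\,dz,\tag{3}
$$

with a constant $C>0$. At $\mu=\infty$, the values of $x$ with $t<z$ fill an interval of length $\sqrt{1-z^{-2}}$. The two normalization conditions therefore give

$$
r=r[R]\equiv\frac{\int_1^\infty z^2\,wR\,dz}{\int_1^\infty wR\,dz},\qquad w(z)=\sqrt{z-1/z}.\tag{4}
$$

Thus the condensate fixes one moment of the wave function.

We shall often use Chebyshev's integral inequality as a *comparison rule*: if the ratio $w_1/w_2$ of two non-negative weights is non-decreasing, an increasing function has at least as large a mean under $w_1$ as under $w_2$. Comparison with exponentials is a standard tool for log-concave functions [11].

## 3 Analytic Results

### 3.1 Shape and critical cutoff

Let $H(z)=z^{7/2}R(z)$, so that $H(1)=1$. Equation (3) gives

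$$
t\frac{d\phi^P}{dt}=\frac Cr\,[H(\Lambda t)-H(t)].\tag{5}
$$

Since $t=1+\xi^2/2+\dots$, the curvature at $x=1/2$ is $4(C/r)[H(\Lambda)-1]$. For every wave function, it is positive if and only if

$$
F(\mu)>\left(1+\mu^2/m^2\right)^{-7/4}.\tag{6}
$$

Call $H$ *single-peaked* if, for some $z_0\ge1$, it increases strictly on $[1,z_0)$ and decreases strictly on $[z_0,\infty)$ until it vanishes.

**Result 1.** *If $H$ is single-peaked, there is a unique critical cutoff $\mu_c\in[0,\infty)$ with the following property. For $0<\mu<\mu_c$, the DA has a dip at $x=1/2$ and exactly two maxima. For $\mu\ge\mu_c$, it has a single hump.*

*Proof.* The set of $\Lambda>1$ with $H(\Lambda)>1$ is a possibly empty interval $(1,\Lambda_c)$. It is bounded because $\int H\,dz/z<\infty$. Put $\mu_c=m\sqrt{\Lambda_c^2-1}$.

The bracket in Eq. (5) is positive for $t<z_0/\Lambda$ and strictly decreasing for $z_0/\Lambda\le t<z_0$. For $t\ge z_0$ it is negative wherever $\phi^P>0$. It therefore changes sign once if it is positive at $t=1$, and never otherwise. ∎

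For the Gaussian, $d\ln H/d\ln z=7/2-m^2z^2/\beta^2$. Hence $H$ is single-peaked, and the DA flips ($\mu_c>0$) exactly when $\eta\equiv2m^2/7\beta^2<1$. In that case Eq. (6) gives

$$
\mu_c^2=\tfrac72\beta^2\ln\!\left(1+\frac{\mu_c^2}{m^2}\right)=-\tfrac72\beta^2\,W_{-1}(-\eta e^{-\eta})-m^2,\tag{7}
$$

where $W_{-1}$ is the lower branch of the Lambert function. By Eq. (5), the two maxima lie at

$$
4x(1-x)=\frac{2\mu^2}{7\beta^2\ln(1+\mu^2/m^2)}.\tag{8}
$$

For the power law, $d\ln H/d\ln z=7/2-2nm^2z^2/(\beta^2-m^2+m^2z^2)$. This is decreasing if $\beta>m$ and negative otherwise. Again $H$ is single-peaked, and the DA flips exactly when $7\beta^2>4nm^2$.

The same arguments apply to $\phi^A$, with $z^{3/2}R$ in place of $H$. They thus also cover the prescription $\mu_\pi\to M_0^2/2m$ of Refs. [9, 10], in which $\phi^P=\phi^A$ for the pion. Below we keep $\mu_\pi$ constant, as in Ref. [7].

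### 3.2 Critical cutoff from the condensate

Let $\mathcal L$ be the class of non-increasing $R$ for which $\ell=\ln R$ is concave in $z$, that is, in $M_0$. The value $\ell=-\infty$ is allowed. The class contains the Gaussian, every $\exp[-(M_0/M_1)^q]$ with $q\ge1$, Fermi-type profiles and the flat top $\theta(c-z)$. On $\mathcal L$, $\ln H$ is strictly concave where it is finite, so Result 1 applies.

Define

$$
r_{\exp}(\lambda)=r[e^{-\lambda(z-1)}],\qquad r_{\rm top}(c)=r[\theta(c-z)].
$$

Both are continuous with range $(1,\infty)$. The first decreases strictly and the second increases strictly. For $1\le a\le c$ and $c>1$, also define

$$
R_{a,c}(z)=\begin{cases}1,&1\le z<a,\\ c^{-\frac72\frac{z-a}{c-a}},&a\le z<c,\\ 0,&z\ge c.\end{cases}\tag{9}
$$

This function belongs to $\mathcal L$. It has $\Lambda_c=c$, because $\ln H$ is strictly concave on $[1,c)$, vanishes at $z=1$ and has a non-negative limit at $z=c$.

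**Result 2.**

*(a) All $R\in\mathcal L$ with $r[R]=r$ give a flip if and only if $r>r_{\exp}(7/2)$. In particular, $\mu_\pi\ge4.33\,m$ suffices.*

*(b) Let $\mu_\pi\ge7m$, that is, $r\ge7/2$. As $R$ runs over the members of $\mathcal L$ with $r[R]=r$, the values of $\Lambda_c$ fill exactly the interval $[c_-,c_+]$. Here $c_-$ is the solution of*

$$
r_{\rm top}(c_-)=r,\tag{10}
$$

*and $c_+$ is the largest $c\ge c_-$ such that $r[R_{a,c}]\le r$ for some $a\in[1,\sqrt r]$.*

*(c) Under the same hypothesis, $\mu_c^2\ge\frac56m(\mu_\pi-2m)$. Moreover, either $c_+<e^2$ or*

$$
c_+\le\sqrt r+\tfrac72L_r\ln c_+,\tag{11}
$$

*where $L_r>0$ solves $1+2.76L_r+3.2L_r^2=r$.*

*Proof.* We begin with two estimates. Since $w/\sqrt{z-1}$ decreases, the comparison rule gives

$$
r_{\exp}(\lambda)\le1+\frac3\lambda+\frac{15}{4\lambda^2}.\tag{12}
$$

With $p=\sqrt{z^2-1}$ we have $w\,dz=p^2z^{-3/2}dp$. Comparison with the weights $p^{1/2}dp$ and $p^2dp$ gives

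$$
\tfrac37(c^2-1)\le r_{\rm top}(c)-1\le\tfrac35(c^2-1).\tag{13}
$$

*Step 1: part (a).* If there is no flip, then $H\le1$, and so $\ell'(1^+)\le-7/2$. By concavity $Re^{7z/2}$ is non-increasing, whence

$$
r\le r_{\exp}(7/2)\le106/49<4.33/2 .
$$

Conversely, every $r\in(1,r_{\exp}(7/2)]$ is realized by an exponential with $\lambda\ge7/2$, which has $H\le1$.

*Step 2: an auxiliary inequality.* Let $r\ge7/2$. In Steps 2 and 3, put $c=c_-$ and $\lambda_0=\frac72\ln c/(c-1)$. Note that $c>\sqrt r$. We claim that

$$
r_{\exp}(\lambda_0)<r.\tag{14}
$$

If $c\le e$, then $\lambda_0\ge7/[2(e-1)]>2$, and Eq. (12) gives $r_{\exp}(\lambda_0)<55/16<r$. If $c\ge e$, then $1/\lambda_0\le\frac27(c-1)$, and Eqs. (12) and (13) give

$$
r_{\exp}(\lambda_0)\le1+\tfrac67(c-1)+\tfrac{15}{49}(c-1)^2<1+\tfrac37(c^2-1)\le r .
$$

*Step 3: the lower end.* Suppose that $r[R]=r$ but $\Lambda_c<c$. Then $R(c)<c^{-7/2}$.

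If $R$ vanishes beyond $c$, it is a non-constant, non-increasing multiple of the flat top. Then $r[R]<r_{\rm top}(c)=r$, a contradiction. We may therefore assume that $R$ is positive somewhere beyond $c$.

Define

$$
\Phi(b)=\int_1^b(z^2-r)\,w\,dz,\qquad \psi(b)=\frac{\Phi(b)}{b-c}.
$$

By Eq. (10), $\Phi\le0$ on $[1,c]$ and $\Phi\ge0$ beyond $c$. Thus $\psi\ge0$, and $\psi(b)$ is the average of $\Phi'$ between $b$ and $c$.

The function $\psi$ is also non-decreasing. For $b<\sqrt r$, this follows from $\psi'=(\Phi'-\psi)/(b-c)$ and $\Phi'\le0$. For $b\ge\sqrt r$, it follows because $\Phi'$ increases on $[\sqrt r,\infty)$.

Next decompose $R$ into flat tops. The function $b(s)=\sup\{z:R(z)\ge e^{-s}\}$ is concave and non-decreasing, with $b(0)\ge1$, and

$$
R(z)=\int_0^\infty ds\,e^{-s}\,\theta(b(s)-z).
$$

The condition $r[R]=r$ then reads

$$
\int_0^\infty ds\,e^{-s}\,\Phi(b(s))=0.\tag{15}
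$$

Put $s_0=-\ln R(c)>\frac72\ln c$, so that $b(s_0)=c$. Let $b_0(s)=1+\tau_0s$, with $\tau_0=(c-1)/s_0$, and let $\tau$ be the slope of a supporting line of $b$ at $s_0$. We have $\tau>0$ because $b$ eventually exceeds $c$, and $\tau\le\tau_0$ because $b(0)\ge1$.

Concavity gives $b-c\le(\tau/\tau_0)(b_0-c)$ for all $s$. It also gives $b\ge b_0$ where $b_0\le c$, and $b\le b_0$ where $b_0\ge c$. Using first the positivity and then the monotonicity of $\psi$, we find

$$
\Phi(b)=(b-c)\psi(b)\le\frac{\tau}{\tau_0}(b_0-c)\psi(b)\le\frac{\tau}{\tau_0}\Phi(b_0).
$$

The left side of Eq. (15) is therefore at most

$$
\frac\tau{\tau_0}\int_1^\infty(z^2-r)\,w\,e^{-(z-1)/\tau_0}\,dz .
$$

This is negative by Eq. (14), since $1/\tau_0>\lambda_0$. The contradiction proves $\Lambda_c\ge c_-$. Equation (13) then gives the first inequality in (c).

*Step 4: reduction to Eq. (9).* Let $r[R]=r$, take any $c\in(\sqrt r,\Lambda_c]$, and put $S=\frac72\ln c$. Since $H>1$ on $(1,c)$, we have $\ell(\sqrt r)>-S$ and $\lim_{z\uparrow c}\ell(z)\ge-S$.

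Write the straight line through $(\sqrt r,\ell(\sqrt r))$ and $(c,-S)$ as $g(z)=-S(z-a)/(c-a)$. By concavity, $\ell\le g$ on $[1,\sqrt r]$ and $\ell\ge g$ on $[\sqrt r,c)$. In particular $g(1)\ge0\ge g(\sqrt r)$, so $a\in[1,\sqrt r]$.

Because $R\le1$, it follows that $R\le R_{a,c}$ below $\sqrt r$ and $R\ge R_{a,c}$ above it. Hence

$$
\int_1^\infty(z^2-r)\,wR_{a,c}\,dz\le\int_1^\infty(z^2-r)\,wR\,dz=0,
$$

which means $r[R_{a,c}]\le r$.

*Step 5: the explicit upper bound.* Suppose that $r[R_{a,c}]\le r$ with $a\le\sqrt r$ and $c\ge e^2$, so that $S\ge7$. Put $y=z-1$ and $L=(c-a)/S$. Then

$$
\frac{d\ln w}{d\ln y}=\frac12-\frac{1}{2(y+3+2/y)}>\frac25 .
$$

Also, $R_{a,c}\,e^{y/L}$ is non-decreasing on $0<y<c-1$, and $c-1\ge7L$. Comparison with the weight $y^{2/5}e^{-y/L}\theta(7L-y)$ gives

$$
r\ge1+2\nu_1L+\nu_2L^2,\qquad \nu_j=\frac{\int_0^7s^{2/5+j}e^{-s}ds}{\int_0^7s^{2/5}e^{-s}ds}.
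$$

Integration by parts yields $\nu_1=\frac75-\delta$ and $\nu_2=\frac{12}5\nu_1-7\delta$, where

$$
\delta=\frac{7^{7/5}e^{-7}}{\int_0^7s^{2/5}e^{-s}ds}<\frac{0.0140}{0.88}<0.016 .
$$

Thus $\nu_1>1.38$ and $\nu_2>3.2$, so $L\le L_r$. Since $c=a+LS$, we obtain $c\le\sqrt r+\frac72L_r\ln c$.

*Step 6: attainment.* Consider the set of pairs $(a,c)$ in the definition of $c_+$. It is closed by continuity and bounded by Step 5. It is non-empty by Step 4, applied to the flat top $\theta(c_--z)$. So $c_+$ exists and obeys (c), and Step 4 gives $\Lambda_c\le c_+$.

A maximizing pair $(a_+,c_+)$ has $r[R_{a_+,c_+}]=r$, since otherwise $c$ could be increased. Now let $c\in[c_-,c_+]$. Step 4, applied to $R_{a_+,c_+}$, gives an $a$ with $r[R_{a,c}]\le r$. On the other hand, $r[R_{c,c}]=r_{\rm top}(c)\ge r$. By continuity some $R_{a',c}$ has $r[R_{a',c}]=r$, and its critical value is $\Lambda_c=c$. ∎

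For large $r$, Eqs. (11) and (13) show that $c_-$ is of order $\sqrt r$ and that $c_+=O(\sqrt r\ln r)$. **The flip therefore occurs at the scale $\sqrt{m\mu_\pi}$, up to a factor $\ln(\mu_\pi/m)$, for every wave function in $\mathcal L$.** The logarithm is needed. An exponential has $\Lambda_c-1=\frac7{2\lambda}\ln\Lambda_c$, and Eq. (12) makes $1/\lambda$ at least of order $\sqrt r$.

Monotonicity alone would not give such a result. The wave functions $R=z^{-q}$ with $q>7/2$ realize every $r>1$ and never flip.

### 3.3 Chiral limit

Keep $F(k)$ fixed and let $m\to0$. With $E=\sqrt{k^2+m^2}$, Eqs. (3) and (4) express $\phi^P$ as the ratio of $\int kE^{3/2}F\,dk$, taken over $mt<E<t\sqrt{m^2+\mu^2}$, to $\int_0^\infty k^2E^{1/2}F\,dk$. Dominated convergence gives, for $0<x<1$,

$$
\phi^P(x)\ \longrightarrow\ \frac{\int_0^{\mu t}k^{5/2}F(k)\,dk}{\int_0^\infty k^{5/2}F(k)\,dk}.\tag{16}
$$

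**Result 3.** *In the chiral limit:*

*(a) The uncut DA equals 1 for every $F$. At finite $\mu$ the DA is non-decreasing in $|\xi|$, and it has a dip whenever $F(\mu)>0$.*

*(b) For the power law at finite $\mu$, the curvature is positive on all of $0<x<1$ if and only if $n\le11/4$.*

*(c) The DA is proportional to the Dyson–Schwinger form $1+\frac12C_2^{1/2}(\xi)$ of Refs. [4, 5] if and only if $F\propto k^{-11/2}$ for $k>\mu$ and $\int_0^\mu k^{5/2}F\,dk=\int_\mu^\infty k^{5/2}F\,dk$.*

*Proof.* Part (a) is read off from Eq. (16).

For (b), differentiate twice using $d\ln t/d\xi=\xi t^2$. The curvature has the sign of

$$
1+\xi^2\left(\frac92-\frac{2nU}{1+U}\right),\qquad U=\frac{\mu^2t^2}{\beta^2}.
$$

This is at least $1-\xi^2$ when $n\le11/4$, and it tends to $11/2-2n$ as $|\xi|\to1$.

For (c), note that $1+\frac12C_2^{1/2}(\xi)=\frac34(2-t^{-2})$. Comparing with Eq. (16) and differentiating in $t$ fixes the tail. The ratio of the values at $t=1$ and $t=\infty$ gives the integral condition. The converse follows by integration. ∎

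Part (a) confirms the statement of Ref. [7]. The power-law dip reported in Ref. [8] cannot be a property of the uncut DA. The limit $\mu\to\infty$ is, however, approached very slowly for $n=2$. Using $\int_0^\infty U^{3/4}(1+U)^{-2}dU=3\pi/2\sqrt2$, Eq. (16) gives

$$
1-\phi^P(x)\simeq\frac{8\sqrt2}{3\pi}\sqrt{\frac\beta\mu}\;(1-\xi^2)^{1/4},\qquad \mu\gg\beta.\tag{17}
$$

Any finite upper limit on the transverse integration therefore leaves a dip of this kind.

### 3.4 Equations of motion

The pseudotensor DA of the model is $\phi^\sigma(x)=6\int_0^x(1-2x')\phi^P(x')\,dx'$, by Eq. (19) of Ref. [8]. We evaluate it with the same cutoff. Write $M_j^X=\int_0^1dx\,\xi^j\phi^X$ for even $j\ge0$.

**Result 4.** *For every wave function, $M_j^\sigma=3M_{j+2}^P/(j+1)$ and*

$$
M^P_{j+2}=\frac{j+1}{j+3}\left[M_j^P-\frac{2m}{\mu_\pi}M_j^A+\frac{2\mu^2}{m\mu_\pi}\left(M_j^A\big|_{\mu=\infty}-M_j^A\right)\right].\tag{18}
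$$

*The last term is absent in the uncut model.*

*Proof.* The first relation is an integration by parts.

For the second, let $v_\Lambda=\sqrt{\max(0,1-\Lambda^2/z^2)}$. At fixed $z$, the domain in Eq. (3) is $v_\Lambda<|\xi|<v_1$. The $x$ integral of $\xi^j$ over this domain is $(v_1^{j+1}-v_\Lambda^{j+1})/(j+1)$. Inserting

$$
v_1^{j+3}-v_\Lambda^{j+3}=(1-z^{-2})\left(v_1^{j+1}-v_\Lambda^{j+1}\right)+(\Lambda^2-1)\,z^{-2}\,v_\Lambda^{j+1}
$$

into $M^P_{j+2}$ gives Eq. (18). ∎

Without a cutoff, these are the QCD moment relations, Eq. (3.13) of Ref. [3], with no three-particle DA and with the mass parameter $\rho_+=2m/\mu_\pi$. An analogous property of on-shell wave functions is known for heavy hadrons [12]. In particular, $M_2^P=\frac13(1-2m/\mu_\pi)$.

QCD also requires $\int\phi^\sigma dx\big/\int\phi^Pdx=1-\rho_+$, *whatever* the three-particle DA may be (Eq. (3.16) of Ref. [3]). With a cutoff, the effective mass parameter is $\rho_+=(2m/\mu_\pi)M_0^A/M_0^P$, and Eq. (18) gives

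$$
\frac{M_0^\sigma}{M_0^P}=1-\rho_++\frac{2\mu^2}{m\mu_\pi}\,\frac{1-M_0^A}{M_0^P}.\tag{19}
$$

The extra term is positive whenever the cutoff removes any part of the wave function. No three-particle DA can reproduce it. Furthermore, a cut DA that is broader than flat, $3M_2^P>M_0^P$, has $M_0^\sigma>M_0^P$, which QCD forbids for any quark mass.

## 4 Numerical Results

We now evaluate these formulas for $m=0.22$ GeV and $\beta=0.3659$ GeV, the parameters of Ref. [7].

For the Gaussian, Eq. (7) gives $\mu_c=1.29$ GeV. At $\mu=1$ GeV, Eq. (8) places the maxima at $x=0.22$ and $0.78$. The twist-2 DA also flips, at $0.69$ GeV.

For the power law with $n=2$, Eq. (6) gives

$$
(1+\mu_c^2/m^2)^{7/4}=(1+\mu_c^2/\beta^2)^2,\qquad \mu_c\simeq13\ \text{GeV}.
$$

Both wave functions thus show a dip at 1 GeV, as seen in Ref. [7], but their critical cutoffs differ tenfold. The power law lies outside $\mathcal L$. In the chiral limit, Eq. (17) shows that its DA at $x=1/2$ is still depleted by 12% at $\mu=100\beta$.

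To apply Result 2 we take $\mu_\pi=2.75$ GeV, so that $r=6.25$. For $f_\pi=130$ MeV this corresponds to $\langle\bar qq\rangle\simeq-(285\ \text{MeV})^3$. An integration by parts gives

$$
r_{\rm top}(c)=\frac17+\frac{2\sqrt c\,(c^2-1)^{3/2}}{7\,I(c)},\qquad I(c)=\int_1^cw\,dz=\tfrac23c^{3/2}-1.748+c^{-1/2}+\tfrac1{20}c^{-5/2}+\dots
$$

Equation (10) then yields $c_-=3.41$, or $\mu_c=0.717$ GeV. Equation (11), with $L_r=0.920$, yields $c_+<9.9$. Hence **every** wave function in $\mathcal L$ with this mass and condensate has exactly one flip, at

$$
0.71\ \text{GeV}<\mu_c<2.2\ \text{GeV}.\tag{20}
$$

The lower limit is optimal up to rounding. The optimal upper limit is fixed by the two-parameter problem in Result 2(b), which we have not solved numerically. It exceeds 1.4 GeV, because Eq. (12) gives $1/\lambda>0.849$, and hence $\Lambda_c>6.6$, for the exponential with $r=6.25$.

## 5 Summary

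We have reduced the curvature flip of the pion twist-3 DA in the LFQM to the exact criterion (6). For non-increasing log-concave wave functions, a sufficiently large condensate forces the flip. For $\mu_\pi\ge7m$, the possible critical cutoffs form exactly the interval of Result 2, whose scale is $\sqrt{m\mu_\pi}$ up to a logarithm. This explains the scale of about 1 GeV without choosing a wave function.

In the chiral limit the uncut DA is always flat, and a finite cutoff produces a dip. The uncut model satisfies the QCD equations of motion with no three-particle DA, while the cutoff violates the pseudotensor sum rule. The dip produced by the cutoff is therefore a different effect from the quark–gluon contribution found in QCD sum rules, even where the two shapes agree.
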